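\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{lmodern,microtype}
\usepackage[margin=25mm]{geometry}
\usepackage[authoryear,round]{natbib}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue,urlcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem*{assumption}{Assumption}
\newtheorem{remark}{Remark}[section]
\newtheorem*{notation}{Notation}
\newtheorem*{organization}{Organization}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\I}{\mathbb{I}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}

\begin{document}
\title{\bfseries A short proof of refined Cram\'er-type moderate deviations\\
from a higher-order Stein identity}
\author{Claude}
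\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent Liu, Liu and Lu (2026) showed that a Stein identity of any fixed order $m\geq3$ yields a saddlepoint approximation of tail probabilities with an explicit relative error. We give a short proof of their theorem in full. We add a small logistic noise to the tilted variable. The Kolmogorov distance of the perturbed variable from the normal law and the maximum of its density then bound each other, so one inequality controls both. The proof needs no separate concentration inequality, no tilted moment estimates and no recursion for the derivatives of the Stein solution. It gives a smaller error term, and it also covers $m=2$ and kernels with exponential tails.
\end{abstract}

\section{Introduction}

Let $W$ be a standardized random variable and let $\Phi$ be the standard normal distribution function. Moderate deviation theorems of Cram\'er type describe the ratio of $\p(W>x)$ to $1-\Phi(x)$ as $x$ grows. The model case is a standardized sum $W_n$ of $n$ i.i.d.\ variables whose moment generating function is finite near the origin. There, by \citet{C1938} and \citet[Chapter~8]{P1975},
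\begin{equation}\label{cramer}
 \frac{\p(W_n>x)}{1-\Phi(x)}
 =\exp\left\{\frac{x^3}{\sqrt n}L\left(\frac{x}{\sqrt n}\right)\right\}
 \left[1+O\left(\frac{1+x}{\sqrt n}\right)\right],
 \qquad 0\leq x=o(\sqrt n),
\end{equation}
where the coefficients of the power series $L$ are determined by the cumulants of a summand. Each further cumulant kept in the exponent lengthens the range on which a truncation of \eqref{cramer} is accurate.

Several approaches extend \eqref{cramer} to dependent variables. The method of cumulants is reviewed by \citet{DJS2022}, and \citet{Ji2026} treats weakly dependent stationary sequences. The method of \citet{S1972} was used by \citet{R2007}, \citet{CFS2013} and \citet{LZ2023} to obtain estimates without cumulant corrections, and by \citet{FLS2020} to obtain the skewness correction for local statistics. Recently \citet[Theorem~2.1]{LLL2026} reached every fixed order, assuming only a higher-order Stein identity and bounds on its remainders. They applied their theorem to local dependence, permutation sums and the Curie--Weiss model.

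The hard part of their proof is a Berry--Esseen bound under an exponentially tilted measure. They smooth an indicator, solve the normal Stein equation and differentiate that equation repeatedly. The resulting derivative bounds grow polynomially and are large on a short interval. The growth is handled by exponential moment estimates and by shifting the tilt. The short interval is handled by a recursive concentration inequality modelled on \citet{CS2004}. Small tilts are not covered by these estimates and require a second concentration inequality and a second Berry--Esseen bound.

We replace all of these steps by one argument, valid for small and large tilts alike. Let $Y$ be the recentered variable under the tilted measure, and let $V=Y+\varepsilon\xi$ with $\xi$ an independent logistic variable. We take the classical Stein solution for an unsmoothed indicator and convolve it with the density of $\varepsilon\xi$. All derivatives beyond the second can then be placed on this density, which dominates its own derivatives and its small translates. If $d$ is the Kolmogorov distance of $V$ from the normal law and $Q$ is the maximum of the density of $V$, we obtain
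\begin{equation}\label{scheme}
 d\leq C(\varepsilon+\delta+aQ)
 \qquad\text{and}\qquad
 \varepsilon Q\leq C(d+\varepsilon).
\end{equation}
Here $a$ is the small scale of the Stein identity and $\delta\geq a$ is the desired error. Taking $\varepsilon$ to be a large multiple of $a$ gives $d+\varepsilon Q\leq C\delta$.

The ingredients have earlier sources. The change of measure is Cram\'er's. The tilted form of the Stein identity, the center and variance of the approximating normal law, and the estimate of the moment generating function are those of \citet{LLL2026}; the last follows \citet{Ch2007} and \citet{CFS2013}. We reprove what we need of them. Bounding interval probabilities by a Kolmogorov distance and then closing the inequality is a familiar device; see \citet{B1984}, \citet{RR1997} and \citet{CR2010}. The closest precedent for our test function is in \citet{Ja2026}, who averages the Stein solution over a uniform shift and uses the bounded variation of its derivative, in an inductive proof for dependency graphs. The stability of logistic-type smoothing under small shifts is used by \citet{CCK2013}. Our contribution is to combine these ideas into \eqref{scheme} for an identity of arbitrary order. The only result we quote is the textbook bound on the Stein solution recalled in Section~\ref{sec-aux}.

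\begin{notation}
The letter $C$ stands for positive constants that depend on $m$ alone and need not be the same at each occurrence. By $O_m(y)$ we mean a quantity of absolute value at most $Cy$. We write $\I(\cdot)$ for an indicator, $\|\cdot\|$ for the supremum norm and $D$ for differentiation. Empty sums vanish, $0^0=1$, and negative powers of $0$ equal $+\infty$.
\end{notation}

\begin{organization}
Section~\ref{sec-main} contains the assumptions, the theorem of Liu, Liu and Lu, and a sharper form of it. In Section~\ref{sec-proof} we deduce both theorems from two auxiliary results, which are proved in Section~\ref{sec-aux}.
\end{organization}

\section{Main results}\label{sec-main}

We work in the setting of \citet{LLL2026}. Fix $m\geq3$. Suppose that $\E W=0$ and $\E W^2=1$, and let $\Gamma_j$ be the $j$th cumulant of $W$. Put
\[
 \Gamma(u)\coloneqq\frac{u^2}{2}+\sum_{j=3}^m\frac{\Gamma_ju^j}{j!},\qquad
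 \psi(t)\coloneqq\log\E e^{tW},\qquad
 \frac{d\p_t}{d\p}\coloneqq e^{tW-\psi(t)},
\]
where $\p_t$ is defined when $\psi(t)<\infty$. Expectation under $\p_t$ is written $\E_t$. Let $U$ be uniform on $(0,1)$ and independent of the underlying random elements; the kernels below may depend on it.

\begin{assumption}[A1]
For some $\rho_m>0$, some random variables $\mathcal R_{m,1},\ldots,\mathcal R_{m,m}$ and some random functions $\mathcal K_{m,1},\mathcal K_{m,2}$ vanishing outside $[-\rho_m,\rho_m]$,
\begin{align}
 \E\{Wf(W)\}
 ={}&\E f'(W)+\sum_{j=3}^m\frac{\Gamma_j}{(j-1)!}\E f^{(j-1)}(W)
 +\sum_{j=1}^m\E\{\mathcal R_{m,j}f^{(j-1)}(W)\}\notag\\
 &+\E\int_{|u|\leq\rho_m}f^{(m)}(W+u)\mathcal K_{m,1}(u)\,du
 +\E\int_{|u|\leq\rho_m}f^{(m)}(W+Uu)\mathcal K_{m,2}(u)\,du\label{stein}
\end{align}
whenever $f^{(m-1)}$ exists and is absolutely continuous and these expectations are finite.
\end{assumption}

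\begin{assumption}[A2]
For some $T_m\geq1$ and all $|t|\leq T_m$, the measure $\p_t$ is defined and $\E_t|\mathcal R_{m,j}|\leq r_{m,j}(t)$ for $1\leq j\leq m$. Each $r_{m,j}$ is nonnegative, even, and nondecreasing on $[0,T_m]$.
\end{assumption}

\begin{assumption}[A3]
For some constant $\vartheta_m\geq0$ and all $|t|\leq T_m$,
\[
 \E\biggl\{\int_{|u|\leq\rho_m}e^{|tu|}\bigl[|\mathcal K_{m,1}(u)|+|\mathcal K_{m,2}(u)|\bigr]du\,\bigg|\,W\biggr\}\leq\vartheta_m.
\]
\end{assumption}

\begin{assumption}[A4]
The positive constants $\Gamma_{j,0}$ satisfy $|\Gamma_j|\leq\Gamma_{j,0}$ for $3\leq j\leq m$.
\end{assumption}

The error terms of Liu, Liu and Lu are as follows. With $b\coloneqq\rho_m+\max_{3\leq j\leq m}\Gamma_{j,0}^{1/(j-2)}+\vartheta_m^{1/(m-1)}$, let
\begin{align}
 \kappa_m(t)\coloneqq{}&\sum_{j=1}^mt^jr_{m,j}(t)+\vartheta_mt^{m+1},\qquad
 \eta_m(t)\coloneqq\sum_{j=3}^m\frac{\Gamma_{j,0}t^{j-2}}{(j-2)!},\notag\\
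 \tilde\Delta_m(t)\coloneqq{}&b\biggl[e^{2\{\eta_m(t+1)+\kappa_m(t+1)\}}+\sum_{j=1}^mt^{j-1}r_{m,j}(t)\biggr]
 +\sum_{j=1}^mr_{m,j}(t)\sum_{\ell=1}^{j-1}t^{j-1-\ell}b^{1-\ell},\notag\\
 \Delta_m(t)\coloneqq{}&\tilde\Delta_m(t)\biggl[e^{2\kappa_m(t+1)}
 +\sum_{j=3}^m\Gamma_{j,0}\sum_{\ell=2}^{j-1}(t^{j-1-\ell}+1)\rho_m^{1-\ell}
 +\vartheta_m\sum_{\ell=2}^m(t^{m-\ell}+1)\rho_m^{1-\ell}\biggr]\notag\\
 &+e^{2\kappa_m(t+1)}\biggl\{\sum_{j=1}^mr_{m,j}(t+1)
 \biggl[t^{j-1}+1+\sum_{i=1}^{j-2}\rho_m^{-i}(t^{j-2-i}+1)\biggr]
 +\vartheta_m(t^m+1)\biggr\}.\label{Delta}
\end{align}

\begin{theorem}[\citealp{LLL2026}, Theorem~2.1]\label{thm-LLL}
Suppose that {\rm (A1)--(A4)} hold and that
\begin{equation}\label{range}
 0\leq x\leq\frac18\biggl[\min\Bigl\{T_m,\ \rho_m^{-(m-1)/(m+1)},\ \vartheta_m^{-1/(m+1)},\
 \min_{3\leq j\leq m}\Gamma_{j,0}^{-(m-1)/[(j-2)(m+1)]}\Bigr\}-1\biggr].
\end{equation}
Then exactly one $\lambda\in[0,2x]$ satisfies $\Gamma'(\lambda)=x$, and
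\begin{equation}\label{LLL-result}
 \begin{aligned}
 \frac{\p(W>x)}{1-\Phi(x)}
 ={}&\exp\biggl\{\Gamma(\lambda)-\lambda\Gamma'(\lambda)+\frac{\lambda^2}{2}+O_m\{\kappa_m(\lambda)\}\biggr\}
 \frac{1-\Phi(\lambda)}{1-\Phi(x)}\\
 &\times\bigl[1+O_m\{\eta_m(\lambda)+\kappa_m(\lambda)+(1+\lambda)\Delta_m(\lambda)\}\bigr].
 \end{aligned}
\end{equation}
\end{theorem}

Our proof leads to a simpler error term. Define
\begin{gather}
 a\coloneqq\max\Bigl\{\rho_m,\ \vartheta_m^{1/(m-1)},\ \max_{3\leq j\leq m}\Gamma_{j,0}^{1/(j-2)}\Bigr\},\qquad
 t_*\coloneqq\frac14\bigl[\min\{T_m,a^{-1}\}-1\bigr],\notag\\
 \delta_m(t)\coloneqq a+\sum_{j=1}^m(t^{j-1}+a^{2-j})r_{m,j}(t)+\vartheta_mt^m.\label{delta}
\end{gather}

\begin{theorem}\label{thm-sharp}
Suppose that {\rm (A1)--(A4)} hold and that $0\leq x\leq t_*/2$. Then exactly one $\lambda\in[0,2x]$ satisfies $\Gamma'(\lambda)=x$, and for some $\theta\in[-1,1]$,
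\begin{equation}\label{sharp-result}
 \p(W>x)=\exp\biggl\{\Gamma(\lambda)-\lambda x+\frac{\lambda^2}{2}+\theta\kappa_m(\lambda)\biggr\}
 \{1-\Phi(\lambda)\}\bigl[1+O_m\{(1+\lambda)\delta_m(\lambda)\}\bigr].
\end{equation}
\end{theorem}

\begin{remark}
The proof of Theorem~\ref{thm-sharp} never uses that $W$ is standardized or that the coefficients $\Gamma_j$ in \eqref{stein} are its cumulants. It also applies without change to $m=2$, with $\Gamma(u)=u^2/2$ and $a=\max\{\rho_2,\vartheta_2\}$. Kernels of unbounded support are treated in Remark~\ref{rem-unbounded}.
\end{remark}

\section{Proofs of Theorems \ref{thm-LLL} and \ref{thm-sharp}}\label{sec-proof}

Two auxiliary results are needed, and their proofs are postponed to Section~\ref{sec-aux}. The first is the form that (A1)--(A3) take under tilting. It is the only place where the Stein identity is used.

\begin{lemma}[Stein inequality under the tilted measure]\label{lem-tilt}
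Let $0\leq t<T_m$ and $Y=W-\Gamma'(t)$. If $f$ is smooth and $f,f',\ldots,f^{(m)}$ are bounded, then
\begin{equation}\label{tilt}
 \begin{aligned}
 \bigl|\E_t\{Yf(Y)\}-\Gamma''(t)\E_tf'(Y)\bigr|
 \leq{}&\sum_{\ell=2}^{m-1}\frac{|\Gamma^{(\ell+1)}(t)|}{\ell!}\E_t|f^{(\ell)}(Y)|
 +\sum_{j=1}^mr_{m,j}(t)\|(t+D)^{j-1}f\|\\
 &+\vartheta_m\E_t\sup_{|u|\leq\rho_m}|(t+D)^mf(Y+u)|.
 \end{aligned}
\end{equation}
\end{lemma}

Now let $0\leq t\leq t_*$. By the definition of $t_*$,
\begin{equation}\label{small}
 a\leq1,\qquad at\leq\tfrac14,\qquad t+1\leq T_m.
\end{equation}
Since $|\Gamma_j|\leq a^{j-2}$, comparison with the exponential series gives
\begin{equation}\label{Gamma-bounds}
 |\Gamma''(t)-1|\leq e^{at}-1\leq2at\leq\tfrac12,\qquad
 |\Gamma^{(\ell+1)}(t)|\leq a^{\ell-1}e^{at}\leq2a^{\ell-1}\quad(\ell\geq2).
\end{equation}

\begin{proposition}[Berry--Esseen bound for all tilts]\label{prop-BE}
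Under {\rm (A1)--(A4)}, for $0\leq t\leq t_*$,
\[
 \sup_{z\in\R}\Bigl|\p_t\{W-\Gamma'(t)\leq z\}-\Phi\bigl(z/\sqrt{\Gamma''(t)}\bigr)\Bigr|\leq C\delta_m(t).
\]
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm-sharp}]
We have $\Gamma'(0)=0$, and $\Gamma''\geq1/2$ on $[0,2x]$ by \eqref{Gamma-bounds}. Hence $\lambda$ exists and is unique. Put $Y=W-x$ and $\sigma=\sqrt{\Gamma''(\lambda)}$. By the definition of $\p_\lambda$,
\begin{equation}\label{change}
 \p(W>x)=e^{\psi(\lambda)-\lambda x}I,\qquad I\coloneqq\E_\lambda\{e^{-\lambda Y}\I(Y>0)\}.
\end{equation}
Since $\psi'(t)=\E_tW$, Lemma~\ref{lem-tilt} with $f\equiv1$ gives
\[
 |\psi'(t)-\Gamma'(t)|\leq\sum_{j=1}^mt^{j-1}r_{m,j}(t)+\vartheta_mt^m,\qquad0\leq t\leq\lambda.
\]
The right side is nondecreasing in $t$, and $\psi(0)=\Gamma(0)=0$. Therefore
\begin{equation}\label{mgf}
 |\psi(\lambda)-\Gamma(\lambda)|\leq\kappa_m(\lambda).
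\end{equation}

To estimate $I$, let $Z$ be standard normal and put
\[
 J(u)\coloneqq\E\{e^{-uZ}\I(Z>0)\}=e^{u^2/2}\{1-\Phi(u)\},\qquad u\geq0.
\]
We have $I=\int_0^\infty\lambda e^{-\lambda s}\p_\lambda(0<Y\leq s)\,ds$ if $\lambda>0$, and $I=\p(Y>0)$ if $\lambda=0$. The same formulas with $\sigma Z$ in place of $Y$ give $J(\sigma\lambda)$. Thus Proposition~\ref{prop-BE} yields
\[
 |I-J(\sigma\lambda)|\leq C\delta_m(\lambda).
\]
The function $J$ decreases, whereas $uJ(u)=(2\pi)^{-1/2}\int_0^\infty e^{-s-s^2/(2u^2)}ds$ increases. It follows that $(1+\lambda)J(\lambda)\geq J(1)$, and that $J(\sigma\lambda)/J(\lambda)$ lies between $1$ and $1/\sigma$. By \eqref{Gamma-bounds}, $|1/\sigma-1|\leq|\sigma^2-1|\leq2a\lambda\leq2\lambda\delta_m(\lambda)$. Hence
\[
 I=J(\lambda)\bigl[1+O_m\{(1+\lambda)\delta_m(\lambda)\}\bigr].
\]
Inserting this and \eqref{mgf} in \eqref{change} gives \eqref{sharp-result}.
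\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-LLL}]
The minimum in \eqref{range} equals $\min\{T_m,a^{-(m-1)/(m+1)}\}$. So \eqref{range} forces $a\leq1$, and then $x\leq t_*/2$. By Theorem~\ref{thm-sharp}, it is enough to check that $\delta_m(\lambda)\leq\Delta_m(\lambda)$.

At $t=\lambda$, the first line of the formula \eqref{Delta} for $\Delta_m$ is at least $\tilde\Delta_m(\lambda)\geq b\geq a$. In the second line, $r_{m,j}(\lambda+1)\geq r_{m,j}(\lambda)$ by \eqref{small}, and the bracket multiplying $r_{m,j}(\lambda+1)$ is at least $\lambda^{j-1}+a^{2-j}$. For $j\leq2$ this holds because $a\leq1$. For $j\geq3$ it holds because the summand $i=j-2$ is at least $\rho_m^{2-j}\geq a^{2-j}$. The last term is at least $\vartheta_m\lambda^m$. Together these bounds cover every term of \eqref{delta}.
\end{proof}

\section{Proofs of the auxiliary results in Section \ref{sec-proof}}\label{sec-aux}

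\begin{proof}[Proof of Lemma \ref{lem-tilt}]
Apply \eqref{stein} to $F(w)=e^{tw-\psi(t)}f(w-\Gamma'(t))$. By the Leibniz rule,
\[
 F^{(i)}(W+v)=e^{tW-\psi(t)}e^{tv}\,(t+D)^if(Y+v),\qquad0\leq i\leq m.
\]
All the expectations are finite, by (A2), (A3) and the fact that $\E|W|e^{tW}<\infty$ for $|t|<T_m$. The left side of \eqref{stein} becomes $\E_t\{Wf(Y)\}$. By Taylor's formula for the polynomial $\Gamma'$, the first two terms on the right add up to
\[
 \E\{\Gamma'(D)F(W)\}=\E_t\{\Gamma'(t+D)f(Y)\}
 =\sum_{\ell=0}^{m-1}\frac{\Gamma^{(\ell+1)}(t)}{\ell!}\E_tf^{(\ell)}(Y).
\]
Moving the summands $\ell=0,1$ to the left produces the left side of \eqref{tilt}, and the other summands give its first sum. The terms containing $\mathcal R_{m,j}$ give the second sum, by (A2). In the two integrals $v=u$ or $v=Uu$, so $|v|\leq\rho_m$ and $e^{tv}\leq e^{|tu|}$. Since $e^{tW-\psi(t)}\sup_{|v|\leq\rho_m}|(t+D)^mf(Y+v)|$ is a function of $W$, conditioning on $W$ and using (A3) gives the last term of \eqref{tilt}.
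\end{proof}

For the proposition we use the following classical facts \citep[Lemmas~2.2 and~2.3]{CGS2011}. For each $z\in\R$, the equation
\[
 f_z'(w)-wf_z(w)=\I(w\leq z)-\Phi(z)
\]
has an absolutely continuous solution such that $|f_z(w)|\leq1$, $|wf_z(w)|\leq1$, and $wf_z(w)$ is increasing in $w$. We define $f_z'(z)$ by the equation. The equation then shows that $\|f_z'\|\leq2$ and that $f_z'$ has total variation at most $3$.

We also use the logistic distribution function $G(v)=1/(1+e^{-v})$ and its density $k=G(1-G)$, which is even and at most $1/4$. From $k'=(1-2G)k$ we see that every derivative of $k$ is $k$ times a polynomial in $G$. We also see that $|(\log k)'|\leq1$. Thus $k_\varepsilon(v)\coloneqq\varepsilon^{-1}k(v/\varepsilon)$ satisfies, for all $u,v\in\R$,
\begin{equation}\label{kernel}
 |k_\varepsilon^{(i)}(v)|\leq C\varepsilon^{-i}k_\varepsilon(v)\quad(0\leq i\leq m),\qquad
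 k_\varepsilon(v+u)\leq e^{|u|/\varepsilon}k_\varepsilon(v).
\end{equation}

\begin{proof}[Proof of Proposition \ref{prop-BE}]
Write $Y=W-\Gamma'(t)$, $\delta=\delta_m(t)$ and $\sigma=\sqrt{\Gamma''(t)}$, so that $1/2\leq\sigma^2\leq3/2$. Let $\varepsilon\geq a$. It will be chosen in Step~2, and until then no constant depends on it. Under $\p_t$, let $\xi$ be independent of $Y$ with density $k$. The variable $V=Y+\varepsilon\xi$ has density $p(v)=\E_tk_\varepsilon(v-Y)$. Put
\[
 Q\coloneqq\|p\|<\infty,\qquad d\coloneqq\sup_{z\in\R}|\p_t(V\leq z)-\Phi(z/\sigma)|.
\]

\smallskip\noindent\textit{Step 1. Bounding $d$ by $Q$.}\quad
Fix $z$ and let $g(v)=\sigma^{-1}f_{z/\sigma}(v/\sigma)$. Then
\[
 \sigma^2g'(v)-vg(v)=\I(v\leq z)-\Phi(z/\sigma).
\]
Moreover $\|g\|+\|g'\|\leq C$, and the distributional derivative of $g'$ is a signed measure $\mu$ with $|\mu|(\R)\leq C$. Set $f=g*k_\varepsilon$, that is, $f(y)=\E_tg(y+\varepsilon\xi)$. Evaluating the equation for $g$ at $V$ and taking expectations gives
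\begin{equation}\label{stein-V}
 \p_t(V\leq z)-\Phi(z/\sigma)=\sigma^2\E_tf'(Y)-\E_t\{Yf(Y)\}-\varepsilon\E_t\{\xi g(V)\}.
\end{equation}
The last term is at most $C\varepsilon$ in absolute value.

We have $\|f\|+\|f'\|\leq C$, and $f^{(\ell)}=k_\varepsilon^{(\ell-2)}*\mu$ for $\ell\geq2$. Since $\rho_m\leq a\leq\varepsilon$, \eqref{kernel} gives
\[
 \sup_{|u|\leq\rho_m}|f^{(\ell)}(y+u)|\leq Ca^{2-\ell}\int k_\varepsilon(y-v)\,|\mu|(dv),\qquad2\leq\ell\leq m.
\]
The integral is at most $C/a$ for every $y$. At $y=Y$, its expectation is $\int p\,d|\mu|\leq CQ$. Consequently,
\begin{equation}\label{derivatives}
 \|f^{(\ell)}\|\leq Ca^{1-\ell}\quad(1\leq\ell\leq m),\qquad
 \E_t\sup_{|u|\leq\rho_m}|f^{(\ell)}(Y+u)|\leq Ca^{2-\ell}Q\quad(2\leq\ell\leq m).
\end{equation}
We insert these bounds in the three terms on the right of \eqref{tilt}, using \eqref{Gamma-bounds}, $t\leq1/a$ and $\vartheta_m\leq a^{m-1}\leq a$. The three terms are bounded, in order, by
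\begin{gather*}
 C\sum_{\ell=2}^{m-1}a^{\ell-1}a^{2-\ell}Q\leq CaQ,\\
 C\sum_{j=1}^mr_{m,j}(t)\biggl[t^{j-1}+\sum_{\ell=1}^{j-1}t^{j-1-\ell}a^{1-\ell}\biggr]
 \leq C\sum_{j=1}^mr_{m,j}(t)(t^{j-1}+a^{2-j})\leq C\delta,\\
 C\vartheta_m\biggl[t^m+t^{m-1}+\sum_{\ell=2}^mt^{m-\ell}a^{2-\ell}Q\biggr]
 \leq C\vartheta_m(t^m+1+a^{2-m}Q)\leq C(\delta+aQ).
\end{gather*}
These estimates do not depend on $z$, so \eqref{stein-V} yields
\begin{equation}\label{d-by-Q}
 d\leq C(\varepsilon+\delta+aQ).
\end{equation}

\smallskip\noindent\textit{Step 2. Bounding $Q$ by $d$.}\quad
By \eqref{kernel}, $p\geq p(v)/e$ on $[v,v+\varepsilon]$. The density of $N(0,\sigma^2)$ is less than $1$, so for every $v$,
\[
 \varepsilon p(v)/e\leq\p_t(v<V\leq v+\varepsilon)\leq2d+\varepsilon.
\]
Together with \eqref{d-by-Q}, this gives $\varepsilon Q\leq C_*(\varepsilon+\delta+aQ)$, where $C_*\geq1$ depends only on $m$. Choose $\varepsilon=2C_*a$. Then $C_*aQ=\varepsilon Q/2$ can be moved to the left. Since $a\leq\delta$, we get $\varepsilon Q\leq C\delta$, and \eqref{d-by-Q} then gives $d\leq C\delta$.

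\smallskip\noindent\textit{Step 3. Removing the noise.}\quad
We have $\p_t(V\leq z)=\E_tG\{(z-Y)/\varepsilon\}$ and $|G(v)-\I(v\geq0)|=\min\{G(v),1-G(v)\}\leq2k(v)$. Hence
\[
 |\p_t(V\leq z)-\p_t(Y\leq z)|\leq2\E_tk\{(z-Y)/\varepsilon\}=2\varepsilon p(z)\leq C\delta.
\]
Combined with $d\leq C\delta$, this proves the proposition.
\end{proof}

\begin{remark}\label{rem-unbounded}
Remark~2.3 of \citet{LLL2026} leaves kernels of unbounded support for later work. Theorem~\ref{thm-sharp} remains true for such kernels if the integrals in (A1) and (A3) are taken over $\R$ and the weight $e^{|tu|}$ in (A3) is replaced by $e^{|tu|+|u|/\rho_m}$. Indeed, the proof of Lemma~\ref{lem-tilt} then gives \eqref{tilt} with $\sup_{|u|\leq\rho_m}|\cdot|$ replaced by $\sup_{u\in\R}e^{-|u|/\rho_m}|\cdot|$. The same replacement is valid in \eqref{derivatives}, by \eqref{kernel} and $\varepsilon\geq\rho_m$. The support of the kernels is used nowhere else.
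\end{remark}

\end{document}
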